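# A Higgs funnel at moderate tan β in minimal supergravity with type-II seesaw

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study neutralino dark matter in the supersymmetric type-II seesaw with universal soft terms, keeping the triplet–Higgs couplings $\lambda_1$ and $\lambda_2$ without expanding in them. From the one-loop renormalization group equations we prove that these couplings generate every pair of Higgs soft masses in an explicit parallelogram. The result is stable under bounded corrections. For triplet masses $M_T=10^{11}$–$10^{13}$ GeV, $A_0=0$ and $m_0\ge15M_1$, all values $|\mu|\le m_0/4$ and $m_A\le0.9\,m_0$ are attained. The dark matter allowed set therefore fills a wedge of the $(m_0,M_{1/2})$ plane, in which the relic density does not determine $M_T$. In particular, the Higgs funnel exists at $\tan\beta=10$. At leading order it contains a thermal bino of 800 GeV that satisfies the direct detection and heavy Higgs search limits.

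## I. INTRODUCTION

The dark matter (DM) density is measured to be $\Omega h^2=0.120\pm0.001$ [1]. In minimal supergravity (mSugra) a thermal neutralino reproduces it only along narrow strips of the $(m_0,M_{1/2})$ plane. The main ones are the co-annihilation strips, the focus point line [2] and, at large $\tan\beta$, the Higgs funnel [3].

Neutrino masses require an extension of mSugra. In the type-II seesaw they come from the exchange of heavy triplets, which can be placed in a $\mathbf{15}+\overline{\mathbf{15}}$ of $SU(5)$ to preserve unification [4]. The new fields change the running of the soft terms, and hence the relic density.

Esteves, Hirsch, Kaneko, Porod and Romão [5] calculated how the DM strips move with the triplet mass $M_T$. In the range they examined, no new region appeared, $\lambda_{1,2}$ mattered little, and the funnel required $\tan\beta\gtrsim40$. They proposed to constrain $M_T$ from $m_0$, a gaugino mass and $\Omega h^2$. Ref. [6] repeated the analysis with full two-loop running. Biggio, Calibbi, Masiero and Vempati [7] treated general complete multiplets with small new Yukawa couplings. They found that stau co-annihilation and the funnel both disappear when the unified gauge coupling becomes large.

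The closest study of $\lambda_{1,2}$ is by Hirsch, Joaquim and Vicente [8]. In their work on the 125 GeV Higgs boson they showed numerically how several low-energy parameters depend on these couplings. In other models, an extra coupling of the up-type Higgs is known to move the focus point [9] and to help electroweak symmetry breaking (EWSB) [10]. It is also known that the funnel occurs at moderate $\tan\beta$ if non-universal Higgs masses are put in by hand [11].

In this paper we show that the minimal type-II model generates this freedom in both Higgs masses from exactly universal soft terms. We obtain explicit conditions on the attainable masses, for any $A_0$ and $M_{1/2}$, and bounds on the couplings required. They lead to a DM region which, to our knowledge, has not been identified in this model. The statements on soft masses are proved for the one-loop equations given below. The relic density and scattering rate are calculated at leading order.

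Section II defines the model and its renormalization group equations (RGEs). Section III contains the main statement, its proof and its consequences for DM. We conclude in section IV.

## II. SETUP: mSUGRA WITH TRIPLET–HIGGS COUPLINGS

Below the GUT scale $M_G$ the relevant superpotential is

$$W\supset y_t\,u^cQH_2+\tfrac1{\sqrt2}\left(Y_TLT_1L+\lambda_1H_1T_1H_1+\lambda_2H_2T_2H_2\right)+M_TT_1T_2+\mu H_1H_2 .\tag{1}$$

It gives $m_\nu=v_2^2\lambda_2Y_T/(2M_T)$. Note that $\lambda_1$ does not enter the neutrino mass. The soft terms at $M_G$ are $m_0>0$, $M_{1/2}$ and $A_0$, all real. The 15-plets decouple at $M_T$.

We keep the three gauge couplings, $y_t$, $\lambda_1$, $\lambda_2$ and the hypercharge $D$-term at one loop. All other effects will be treated as corrections.

Let $s=\ln(M_G/Q)/8\pi^2$, with $s=s_T$ at $M_T$ and $s=s_*$ at the sfermion scale. A prime denotes $d/ds$. The functions $h_i=1/g_i^2$ and the gaugino masses are

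$$h_i=h_0+b_is-7\max(s_T-s,0),\qquad M_i=K/h_i,\qquad b_i=(\tfrac{33}5,1,-3).\tag{2}$$

Here $K=h_GM_{1/2}$ and $h_G=h_0-7s_T>0$. From now on $M_1$ is the bino mass at $s_*$.

Put $(u_t,u_2,u_1)=(y_t^2,\lambda_2^2,\lambda_1^2)$, with $u_{1,2}=0$ for $s>s_T$. The Yukawa parts of the anomalous dimensions, times $16\pi^2$, are

| $H_2$ | $H_1$ | $T_2$ | $T_1$ | $Q_3$ | $u^c_3$ |
|---|---|---|---|---|---|
| $3u_t+3u_2$ | $3u_1$ | $u_2$ | $u_1$ | $u_t$ | $2u_t$ |

The general one-loop RGEs [12] then give, with indices ordered as $a=t,2,1$,

$$u_a'=u_a\Big(G_a-\sum_bn_{ab}u_b\Big),\qquad G_a=\sum_i\frac{c_{ai}}{h_i},\qquad n=\begin{pmatrix}6&3&0\\6&7&0\\0&0&7\end{pmatrix},\tag{3}$$

where $c_{ti}=(\frac{13}{15},3,\frac{16}3)$ and $c_{1i}=c_{2i}=(\frac95,7,0)$. For the soft terms define

$$R_a=\int_0^s\sum_i\frac{c_{ai}}{h_i^2},\qquad P_a=2\int_0^s\sum_i\frac{c_{ai}}{h_i^3},\qquad \sigma_a=3m_0^2+K^2P_a\ \ge\ 3m_0^2 .\tag{4}$$

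A field whose anomalous dimension contains $k\,u_a$ has its squared soft mass lowered by $k\Delta_a$, where

$$A_a'=-\sum_bn_{ab}u_bA_b-KR_a',\qquad \Delta_a'=u_a\Big(\sigma_a+A_a^2-\sum_bn_{ab}\Delta_b\Big),\tag{5}$$

with $A_a(0)=A_0$ and $\Delta_a(0)=0$.

The hypercharge trace $S=\mathrm{Tr}\,(Ym^2)$ vanishes above $M_T$. Removing the triplets leaves $S_T=3(\Delta_1-\Delta_2)$. Below $M_T$ one has $S\propto g_1^2$ and $\mathrm{Tr}\,Y^2=11$. Each squared mass therefore shifts by $-2pYS_T$, with $p=[1-h_1(s_T)/h_1(s_*)]/22$. At $s_*$,

$$m_{H_1}^2=\bar m^2-3\Delta_1+pS_T,\qquad m_{H_2}^2=\bar m^2-3\Delta_t-3\Delta_2-pS_T,\tag{6}$$

where $\bar m^2=m_0^2+K^2\int_0^{s_*}(3h_2^{-3}+\frac35h_1^{-3})$. With $q=p/(1-p)$, we trade the two masses for

$$\begin{aligned}D&\equiv\bar m^2-m_{H_1}^2=3(1-p)\Delta_1+3p\Delta_2,\\ U&\equiv\bar m^2-m_{H_2}^2-qD=3\Delta_t+3(1-q)\Delta_2 .\end{aligned}\tag{7}$$

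The combination $U$ does not depend on $\lambda_1$.

For a single coupling, with $n=n_{aa}$, eqs. (3) and (5) have a well-known solution [13]. Define

$$E=e^{\int_0^sG},\quad F=\int_0^sE,\quad \langle f\rangle=\frac1F\int_0^sEf,\quad \eta=\frac{nu(0)F}{1+nu(0)F},\quad \hat A=A_0-KR .$$

Then $u=u(0)E/(1+nu(0)F)$, $A=\hat A-\eta\langle\hat A\rangle$ and

$$n\Delta=\eta\langle\sigma+\hat A^2\rangle-\eta^2\langle\hat A\rangle^2\ \ge\ 3\eta\,m_0^2 .\tag{8}$$

The solution can be checked with $(\eta\langle f\rangle)'=nu(f-\eta\langle f\rangle)$. The inequality follows from $\langle\hat A^2\rangle\ge\langle\hat A\rangle^2$ and $\eta<1$.

Eq. (8) always applies to $\lambda_1$. Below, $F$ and $\eta_1$ denote its values at $s_T$. It applies to the top coupling when $\lambda_2=0$. In that case we write $U_0=3\Delta_t(s_*)$, and

$$\eta_t=6u_t(s_*)\int_0^{s_*}k(s)\,ds,\qquad k(s)=\exp\Big(-\int_s^{s_*}G_t\Big).\tag{9}$$

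We always hold $u_t(s_*)$ fixed, as the top mass requires, and assume $\eta_t<1$. The quantity $\rho=\exp(-6\int_{s_T}^{s_*}u_t)=1-6u_t(s_*)\int_{s_T}^{s_*}k$ is then independent of $\lambda_{1,2}$.

Finally, for $\tan\beta>1$ the tree-level EWSB conditions give prescribed values of $\mu$ and $m_A$ exactly when $(U,D)$ equals

$$\begin{aligned}U_*&=(1-q)(\bar m^2+\mu^2)+m_A^2(q\sin^2\beta-\cos^2\beta)+\tfrac12(1+q)m_Z^2|\cos2\beta|,\\ D_*&=\bar m^2+\mu^2-m_A^2\sin^2\beta-\tfrac12m_Z^2|\cos2\beta| .\end{aligned}\tag{10}$$

As usual, the bilinear soft term is traded for $\tan\beta$.

## III. ANALYTICAL RESULTS

The mechanism is easiest to see for $M_{1/2}=A_0=0$, dropping $p\approx0.02$. Eq. (8) gives

$$m_{H_1}^2=m_0^2\left(1-\tfrac97\eta_1\right),\qquad\text{which vanishes at}\qquad\lambda_1^2(M_G)=\frac1{2F}.\tag{11}$$

Thus $\lambda_1$ can make the second Higgs doublet light without a large bottom Yukawa coupling. For the inputs used below and $M_T=10^{11},10^{12},10^{13}$ GeV, one has $F\simeq0.23,\,0.16,\,0.11$ and $\lambda_1(M_G)\simeq1.5,\,1.8,\,2.1$. For $M_T=10^{14}$ GeV and $\lambda_1\le1$, on the other hand, $\eta_1\lesssim1/3$. This is consistent with the absence of the effect in [5].

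A viable funnel also needs control of $\mu$, and hence of the coupled system $(y_t,\lambda_2)$. We now give the general result.

### Main statement

*Assume $2\rho+3q\le\frac32$. Let $\varepsilon\ge0$, and let $(U_*,D_*)$ satisfy*

$$\frac{U_0}{m_0^2}+\varepsilon\le\frac{U_*}{m_0^2}<\frac32-\varepsilon,\qquad\frac97p+\varepsilon\le\frac{D_*}{m_0^2}<\frac97(1-p)-\varepsilon .\tag{12}$$

*Let $\delta U$ and $\delta D$ be any continuous functions of the two couplings, of modulus at most $\varepsilon m_0^2$. Then there are $\lambda_1,\lambda_2$, with no Landau pole below $M_G$, such that $U+\delta U=U_*$ and $D+\delta D=D_*$. They can be chosen to obey*

$$7F\lambda_1^2(M_G)\le\frac{\eta_+}{1-\eta_+},\qquad 7F\lambda_2^2(M_G)\le\frac{3\rho}{w_+}-1,\tag{13}$$

*where*

$$\eta_+=\frac{7(D_*/m_0^2+\varepsilon)}{9(1-p)},\qquad w_+=3-2\Big(\frac{U_*}{m_0^2}+\varepsilon\Big).$$

The functions $\delta U$ and $\delta D$ stand for the effects omitted in section II. The proof has four steps.

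**(i) An adjoint system.** Use $y=u_2(s_T)$ as a parameter, and integrate eq. (3) from $s_T$ towards $s=0$. Define two weights by

$$w_t'=6u_tw_t+6u_2w_2,\qquad w_2'=3u_tw_t+7u_2w_2,\tag{14}$$

with $w_t(s_*)=3$ and $w_2(s_*)=3(1-q)$. The function $V=w_t\Delta_t+w_2\Delta_2$ has $V(0)=0$ and $V(s_*)=U$. By eqs. (5) and (14) the terms containing $\Delta_a$ cancel in its derivative:

$$V'=u_tw_t(\sigma_t+A_t^2)+u_2w_2(\sigma_2+A_2^2).\tag{15}$$

Since $u_2=0$ beyond $s_T$, we have $w_t(s_T)=3\rho$ and $w_2(s_T)=3(1-q)-\frac32(1-\rho)$. Hence

$$\left(w_2-\tfrac76w_t\right)(s_T)=\tfrac32-3q-2\rho\ge0,\qquad\left(w_2-\tfrac76w_t\right)'=-4u_tw_t .$$

Going towards smaller $s$, it follows that $w_2\ge\frac76w_t$ for $s\le s_T$, as long as $w_t$ stays positive. Under this condition eqs. (14) and (15) give

$$V'\ge\tfrac12m_0^2\,w_t',\qquad w_t'\ge(6u_t+7u_2)\,w_t .\tag{16}$$

Both inequalities also hold for $s>s_T$. Neither contains $A_0$ or $M_{1/2}$. The second implies

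$$\exp\int_s^{s_T}(6u_t+7u_2)\le\frac{3\rho}{w_t(s)} .\tag{17}$$

Because $G_a>0$, eq. (3) now gives $u_a(s)\le3\rho\,u_a(s_T)/w_t(s)$ for $a=t,2$. So no Landau pole occurs while $w_t$ is bounded away from zero.

**(ii) The range of $U$.** At $y=0$, $w_t$ is positive and $w_t(0)=3(1-\eta_t)$. Eq. (8) gives $U_0\ge\frac32\eta_tm_0^2$, so eq. (12) implies $w_t(0)\ge w_+>0$.

Now increase $y$. Where $w_t$ is positive it increases with $s$. By continuity, $w_t\ge w_+$ therefore holds on the whole interval until $w_t(0)$ falls to $w_+$. Up to that point the solution exists by step (i) and depends continuously on $y$.

This point is reached at finite $y$. Indeed, eq. (3) gives $u_2(s)\ge y\exp(-\int_s^{s_T}G_2)$, so the left side of eq. (17) at $s=0$ grows without bound with $y$. When $w_t(0)=w_+$, integrating the first inequality in (16) gives

$$U\ge\tfrac12m_0^2(3-w_+)=U_*+\varepsilon m_0^2 .$$

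Since $U=U_0$ at $y=0$, there is a smallest $y_+$ at which $U=U_*+\varepsilon m_0^2$. For all $y\in[0,y_+]$ we have $w_t\ge w_+$ and $U<\frac32m_0^2$.

**(iii) A bound on $\Delta_2$.** Take $y\in[0,y_+]$ and put $z=6\Delta_t+7\Delta_2$. As long as $z\le3m_0^2$,

$$\Delta_2'=u_2(\sigma_2+A_2^2-z)\ge0,\qquad\Delta_t'=u_t(\sigma_t+A_t^2-z+4\Delta_2)\ge0 .$$

Suppose that $z$ first reaches $3m_0^2$ at some $s_1\le s_T$. From $\Delta_2\ge0$ and $w_2\ge\frac76w_t$ we get $V(s_1)\ge w_t(s_1)z/6=\frac12m_0^2w_t(s_1)$. Integrating eq. (16) from $s_1$ to $s_*$ then gives $U\ge\frac32m_0^2$, contrary to step (ii). Hence $z<3m_0^2$ up to $s_T$, and

$$0\le3\Delta_2<\tfrac97m_0^2 .\tag{18}$$

**(iv) Solving both conditions.** Consider the rectangle $0\le y\le y_+$, $0\le\eta_1\le\eta_+$, where $\eta_+<1$ by eq. (12). On its edges:

- At $y=0$, $U+\delta U\le U_0+\varepsilon m_0^2\le U_*$.
- At $y=y_+$, $U+\delta U\ge U_*$.
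- At $\eta_1=0$, eq. (18) gives $D+\delta D\le(\frac97p+\varepsilon)m_0^2\le D_*$.
- At $\eta_1=\eta_+$, eqs. (8) and (18) give $D+\delta D\ge[\frac97(1-p)\eta_+-\varepsilon]m_0^2=D_*$.

The Poincaré–Miranda theorem [14] states that two continuous functions on a rectangle have a common zero if each is non-positive on one edge and non-negative on the opposite edge, the two pairs of edges being different. This gives the required solution.

The first bound in eq. (13) is $\eta_1\le\eta_+$. For the second, eq. (3) gives $(e^{7\int_0^su_2})'=7u_2(0)E\,e^{-6\int_0^su_t}$, with $E=e^{\int_0^sG_2}$. Integrating up to $s_T$ yields

$$7u_2(0)F\le\exp\Big[\int_0^{s_T}(6u_t+7u_2)\Big]-1 .$$

Eq. (17) and $w_t(0)\ge w_+$ complete the proof. ∎

### An explicit wedge

We take $M_G=10^{16}$ GeV and a sfermion scale of 10 TeV, which is appropriate for $m_0\approx10$–$20$ TeV. Our inputs are

$$s_*=0.35,\qquad h_0=2.13,\qquad 0.55\le u_t(s_*)\le0.61,\qquad 0.0875\le s_T\le0.146 .\tag{19}$$

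They correspond to $\alpha_i^{-1}(10\text{ TeV})=(55.8,\,31.2,\,13.6)$ and $M_T=10^{11}$–$10^{13}$ GeV. The range of $u_t$ includes the value $y_t\approx0.77$ implied by the top mass.

*For these inputs, $A_0=0$, $\tan\beta\ge9$ and $m_0\ge\max(15M_1,\,5\text{ TeV})$, every pair*

$$|\mu|\le m_0/4,\qquad m_A\le0.9\,m_0\tag{20}$$

*is attained with $\lambda_1(M_G)<3.5$ and $\lambda_2(M_G)<1.6$. This remains true if each $m_{H_i}^2$ receives a continuous correction of up to $0.05\,m_0^2$.*

In terms of $M_{1/2}$, the edge of the wedge lies between $m_0=3.7M_{1/2}$ and $5.2M_{1/2}$, depending on $M_T$.

To prove the claim we verify eq. (12) with $\varepsilon=0.051$. Eq. (2) gives $p<0.0178$ and $0.0139<q<0.0181$. It also gives $K^2=(4.44M_1)^2\le0.0877\,m_0^2$ and

$$m_0^2+0.094K^2\le\bar m^2\le m_0^2+0.181K^2 .$$

Increasing $s_T$ lowers every $h_i$. Thus $P_t$ and $R_t$ are largest for $s_T=0.146$, and $k$ is bounded by its form without the 15-plets,

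$$k\le\bar k(s)=\Big(\frac{1.08}{2.13-3s}\Big)^{16/9}\Big(\frac{2.13+s}{2.48}\Big)^{3}\Big(\frac{2.13+6.6s}{4.44}\Big)^{13/99},$$

with equality for $s\ge s_T$. The function $\ln\bar k$ is convex. Its second derivative is $16h_3^{-2}-3h_2^{-2}-5.72h_1^{-2}$, evaluated at $s_T=0$, and $h_3\le h_2\le h_1$.

The integral of $\bar k$ over an interval is therefore at most the length times the logarithmic mean of the end values. Evaluating the elementary functions gives:

| $s$ | 0 | 0.0875 | 0.175 | 0.2625 | 0.35 |
|---|---|---|---|---|---|
| $\bar k$ | 0.1720 | 0.2531 | 0.3816 | 0.5988 | 1 |
| bound on $\int\bar k$ over the preceding interval | | 0.0184 | 0.0274 | 0.0422 | 0.0685 |
| bound on $P_t+R_t^2$ | 0 | 0.90 | 1.48 | 2.27 | 3.71 |

We drop the negative term in eq. (8) and use that $P_t+R_t^2$ increases with $s$. This gives

$$U_0\le3u_t(s_*)\int_0^{s_*}\bar k\,\big[3m_0^2+K^2(P_t+R_t^2)\big]\le0.860\,m_0^2+0.747K^2 .\tag{21}$$

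Convexity also gives $\int_{0.175}^{0.35}\bar k\ge0.175\,\bar k(0.2625)$. Hence $\rho<0.66$, and $2\rho+3q<\frac32$.

For $\tan\beta\ge9$ the coefficient of $m_A^2$ in $U_*$ is positive. Eqs. (10), (20) and (21) then yield

$$U_*-U_0\ge0.121\,m_0^2-0.655K^2>0.063\,m_0^2,$$
$$U_*<1.10\,m_0^2,\qquad0.18\,m_0^2<D_*<1.079\,m_0^2 .$$

So eq. (12) holds, with $\eta_+<0.9$ and $w_+>0.69$. Finally,

$$E=(h_2/h_G)^{7/8}(h_1/h_G)^{9/68}\ge h_2/h_G$$

implies $F\ge s_T(1+4s_T/h_G)>0.107$. Eq. (13) gives the stated bounds on the couplings. ∎

These are worst-case bounds. Typical values of $\lambda_1$ in the funnel are those given after eq. (11).

The sfermions remain heavy. Before corrections, their squared masses are at least $m_0^2-2\Delta_t-2p|S_T|$. With $3\Delta_t\le U<1.151\,m_0^2$ and $|S_T|<\frac97m_0^2$, this exceeds $0.18\,m_0^2$.

For $\lambda_1=\lambda_2=0$, eq. (21) gives $m_{H_2}^2>0.08\,m_0^2>m_{H_1}^2/\tan^2\beta$, so that $\mu^2<0$. Without the triplet–Higgs couplings the whole wedge would be discarded for lack of EWSB.

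### Size of the omitted effects

We now compare the tolerance $0.05\,m_0^2$ with the terms left out. This comparison is an estimate and is not part of the proof.

At $\tan\beta=10$ the bottom and tau couplings lower $m_{H_1}^2$ by about $3m_0^2\int(3y_b^2+y_\tau^2)\,ds\approx0.03\,m_0^2$. This sign helps, since it reduces the $\lambda_1$ needed. Two-loop terms and thresholds are expected at a few percent of $m_0^2$. For example, the threshold at $M_T$ is of order $3\lambda_1^2(M_T)\,m_0^2/16\pi^2$, and $\lambda_1(M_T)\approx1$ at the point (11).

The neutrino couplings are negligible unless $\lambda_2$ is very small. Consider the limit $M_{1/2},\mu,m_A\ll m_0$ with $A_0=0$. The first relation in (16) is then an equality, and $U=U_*$ means $w_t(0)=1+2q$. With $N=\int u_2\,ds$ and $w_2\le3$, eqs. (3) and (14) give

$$w_t(0)\ge3(1-\eta_te^{3N})-18N .$$

Since $\eta_t<0.573$, this requires $N>0.01$, so the root mean square of $\lambda_2$ exceeds $0.26$. Neutrino masses of 0.05 eV then need only $Y_T\lesssim0.1\,(M_T/10^{13}\text{ GeV})$.

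### The relic density

With the sfermions decoupled, $\Omega h^2$ is a continuous function of $M_1$, $\mu$, $m_A$ and $\tan\beta$. Take any point of the wedge with $M_1\ge500$ GeV, and choose $m_A=0.9\,m_0$.

At $|\mu|=200$ GeV the lightest neutralino is a higgsino. Its abundance, $\Omega h^2\approx0.1\,(\mu/\text{TeV})^2$ [15], is far too small. At $|\mu|=m_0/4$ it is a non-resonant bino, with $\sigma v\lesssim g'^4/(16\pi\mu^2)\lesssim10^{-10}\text{ GeV}^{-2}$. This is well below the required $2\times10^{-9}\text{ GeV}^{-2}$, so its abundance is far too large.

Some intermediate $\mu$ gives the measured density, and by eq. (20) it is attained for every $M_T$ in our range. **Every such point of the wedge therefore satisfies the relic density constraint for every $M_T$ between $10^{11}$ and $10^{13}$ GeV.** Knowledge of $m_0$, $M_1$ and $\Omega h^2$ cannot select among these scales, even if $\mu$ and $m_A$ are measured as well.

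For $M_1\lesssim1$ TeV this particular solution is a strongly mixed neutralino, which direct detection constrains severely. The funnel avoids this difficulty, and eq. (20) makes it available at $\tan\beta=10$.

Write the couplings of a bino-like $\chi$ as $\frac12\bar\chi(c_hh+c_HH+ic_A\gamma_5A)\chi$. To first order in the bino–higgsino mixing, and up to overall signs,

$$(c_A,\;c_h,\;c_H)=\frac{g'^2v}{2(\mu^2-M_1^2)}\,\big(\mu+M_1\sin2\beta,\;\;M_1+\mu\sin2\beta,\;\;\mu\cos2\beta\big),\tag{22}$$

where $v=246$ GeV and $g'^2v/2\simeq15.9$ GeV.

We follow the standard treatment of annihilation near a pole [16]. For a narrow resonance, $\sigma v_{\rm rel}=\pi c_A^2\,\delta(\hat s-m_A^2)$. Put $\hat s=4m_\chi^2(1+\xi)$, $m_A^2=4m_\chi^2(1+\xi_A)$ and $x=m_\chi/T$. Averaging with the Maxwell weight $2x^{3/2}\sqrt{\xi/\pi}\,e^{-x\xi}d\xi$ gives

$$\langle\sigma v\rangle=\frac{\sqrt\pi\,c_A^2}{2m_\chi^2}\,x^{3/2}\sqrt{\xi_A}\,e^{-x\xi_A},\qquad J=\int_{x_f}^\infty\frac{\langle\sigma v\rangle}{x^2}dx=\frac{\pi c_A^2}{2m_\chi^2}\,\mathrm{erfc}\sqrt{x_f\xi_A}\,.$$

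We insert this into $\Omega h^2=1.07\times10^9\text{ GeV}^{-1}/(\sqrt{g_*}M_{\rm Pl}J)$, with $g_*=86$, and obtain

$$\Omega h^2\simeq\frac{0.024}{\mathrm{erfc}\sqrt{x_f\xi_A}}\left[\frac{M_1(\mu^2-M_1^2)}{(\mu+M_1\sin2\beta)\ \text{TeV}^2}\right]^2 .\tag{23}$$

As an example, take

$$\tan\beta=10,\quad m_0=14\text{ TeV},\quad M_1=0.8\text{ TeV},\quad\mu=-2.1\text{ TeV},\quad m_A=2.01\,m_\chi .\tag{24}$$

This point lies in the wedge and satisfies eq. (20). It has $\xi_A=0.01$, and with $x_f\simeq25$ eq. (23) gives $\Omega h^2\simeq0.12$.

The width from $b\bar b$, $\tau^+\tau^-$ and $t\bar t$ is $\Gamma_A/m_A\approx2\times10^{-3}$. Finite-width corrections are thus of relative order $\Gamma_A/(m_A\xi_A)\approx0.2$. About 90% of $J$ comes from $T>4$ GeV. There the momentum transfer rate through $Z$ exchange, of order $G_F^2(N_{13}^2-N_{14}^2)^2T^6/m_\chi$, is at least about ten times the Hubble rate, so kinetic equilibrium is a consistent assumption. Here $N_{13,14}$ are the higgsino components of $\chi$, with $N_{13}^2-N_{14}^2\approx5\times10^{-4}$.

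The existence of the solution does not depend on these details. Eq. (23) runs from $0.05$ at $\mu=-1.5$ TeV to $0.27$ at $\mu=-3$ TeV. An error of a factor of two would only move the solution within this interval, all of which is covered by eq. (20).

The spin-independent cross section on a nucleon, with $f_N\simeq0.3$, is bounded at tree level by

$$\sigma_{\rm SI}\lesssim\frac{f_N^2m_N^4}{\pi v^2m_h^4}\left(|c_h|+|c_H|\tan\beta\,\frac{m_h^2}{m_A^2}\right)^2\simeq3\times10^{-48}\text{ cm}^2 .$$

The LZ limit at this mass is a few times $10^{-47}\text{ cm}^2$ [17]. The ATLAS ditau search excludes $\tan\beta>21$ at $m_A=1.5$ TeV in its benchmark scenario [18], and so does not reach the point (24). It does exclude a funnel of similar mass at $\tan\beta\gtrsim40$. The winos have masses of about 1.4 TeV, and the gluino is heavier than 3 TeV.

We finish with a comment on the other seesaws. The mediators of the type-I and type-III models are odd under R-parity, and in the minimal models they couple only to $H_2$. They give no analogue of $\Delta_1$. For $m_0\gg M_{1/2},|A_0|$ and moderate $\tan\beta$ these models predict $m_A\gtrsim m_0$, as mSugra does. Among the three minimal seesaws with universal soft terms, a pseudoscalar far below the sfermions at moderate $\tan\beta$ would point to type II.

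## IV. CONCLUSIONS

We have proved, for the one-loop RGEs of section II, that the triplet–Higgs couplings generate all Higgs soft masses satisfying eq. (12). For heavy scalars, $\mu$ and $m_A$ become free parameters although the soft terms are universal at the GUT scale.

This changes the picture of refs. [5–7] in three ways:

- The DM allowed set contains a whole wedge of the $(m_0,M_{1/2})$ plane, in which EWSB would otherwise fail.
- The Higgs funnel exists at $\tan\beta=10$ and at seesaw scales as low as $10^{11}$ GeV. It contains a sub-TeV thermal bino compatible with the LZ and ditau limits.
- Inside the wedge the relic density does not determine the seesaw scale.

The result has limitations. The funnel needs $\lambda_1(M_G)\approx1.5$–$2$, and $m_{H_1}^2$ must be adjusted to about $10^{-4}m_0^2$. The allowed set remains thin in the full parameter space; it is its projection on the $(m_0,M_{1/2})$ plane that is large. We have proved stability under corrections of $0.05\,m_0^2$, but have only estimated the actual higher-order terms. Stop masses near 10 TeV are of the size that a 125 GeV Higgs boson requires [19], but we have not calculated $m_h$. A two-loop spectrum calculation is needed to fix the precise values of $m_0$, $\lambda_1$ and $\lambda_2$.
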